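\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bk}{\mathbf k}
\newcommand{\bj}{\mathbf j}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1 :} #2\par\smallskip}

\begin{document}
\title[Renormalization up to a timelike boundary]{Multilinear maps on positive frequency distributions :\\ Renormalization up to a timelike boundary and applications to moving walls and anti-de Sitter spacetimes}
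\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81T15, 81T20; Secondary 46F10}
\keywords{Time-ordered products, Timelike boundary, Surface counterterms, Anti-de Sitter spacetimes.}

\begin{abstract}
We construct renormalized time-ordered products of a scalar field, to all orders, on globally hyperbolic spacetimes with timelike boundary, for polynomial interactions which reach the boundary. The boundary may be any smooth moving wall with a Dirichlet or Robin condition, or the conformal infinity of an asymptotically anti-de Sitter spacetime. The Hollands--Wald prescription in the interior extends to the boundary, uniquely up to the surface terms allowed by power counting. For even renormalizable interactions at a Dirichlet wall, and for all even interactions in the anti-de Sitter case with $\Delta>d/2$, the interacting fields converge without surface counterterms when the cutoff near the boundary is removed. Following an idea of Dabrowski, we control kernels as multilinear maps and not by their wave front sets.
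\end{abstract}
\maketitle

\section*{Introduction}

In 1981, Symanzik \cite{Sym} argued that a renormalizable field theory stays renormalizable in the presence of a boundary, the new divergences being cancelled by surface terms whose dimension is bounded by power counting. This principle underlies the theory of surface critical phenomena \cite{DD} and of the Casimir effect for interacting fields, and it was tested at low order for curved boundaries in \cite{MO}. In Euclidean signature there are proofs in special geometries, by heat kernel methods \cite{Alb} and by flow equations on the half space \cite{BK}.

In Lorentzian signature, the causal renormalization of Epstein and Glaser \cite{EG} was carried over to spacetimes without boundary by Brunetti and Fredenhagen \cite{BF} and Hollands and Wald \cite{HW1,HW2}. With a timelike boundary, the free field is now well understood, both on asymptotically anti-de Sitter (AdS) spacetimes \cite{Vas,War,Wro,GW} and for Dirichlet walls \cite{CS}. Much less is known about interactions. Wick polynomials between flat plates were studied by the method of images in \cite{DNP}. Low orders on exact AdS were renormalized in \cite{DR} and, in Euclidean signature, in \cite{BBMS}. The recent framework of \cite{RS} uses a smoothened boundary. To our knowledge, the construction to all orders of an interaction reaching a general timelike boundary has remained open. The usual method needs the wave front set and the short distance expansion of the propagators. At a curved boundary, light rays may graze or glide and may be reflected arbitrarily often in a short time, and the method of images fails.

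We solve this problem with an idea that Dabrowski \cite{Dab} introduced for classical Peierls brackets. He controls the derivatives of a functional as multilinear maps on spaces of distributions, so that products are obtained by composing maps. No wave front set on $M^n$ is then needed, and we are free to choose spaces which make sense at a boundary. We take distributions which have positive frequency in time and are smooth in space up to the boundary, each space derivative costing one power of the frequency. This condition gives decay only in non-conic regions, of the kind met in \cite[\S2]{Dab}. Its advantage is that the projection on positive frequencies commutes with the wave operator up to a smoothing term. Therefore we never have to follow a light ray.

Our main result is Theorem \ref{main}. On any globally hyperbolic spacetime with timelike boundary, in any dimension, the Hollands--Wald time-ordered products of the interior extend up to the boundary, together with powers of the boundary field. They satisfy causal factorization and unitarity, and their ambiguity is the one predicted by Symanzik. Walls and AdS infinity are treated at once. Theorem \ref{adiabatic} gives a condition under which the interacting fields converge, with no surface counterterm, as the interaction is extended to the boundary. On AdS spacetimes this is the finiteness at spatial infinity, to all loop orders, of the bulk diagrams other than vacuum bubbles.

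Several other ideas are borrowed. Smearing in time only goes back to Borchers \cite{Bor}, and two-point functions on AdS are described by mapping properties in \cite{Wro,GW}. The importance of uniform bounds for closure under the star product was stressed in \cite{HRV}. We extend distributions scale by scale as in \cite{BF,Dang}, and we regard the scale as a parameter of the background as in \cite{HW1}.

The paper is organized as follows. Section 1 fixes the setting, states the theorem of Hollands and Wald, and proves an elliptic estimate.

Part 1 contains the tools. Section 2 defines our multilinear maps and composes them, which gives the Wick algebra. Section 3 proves the mapping properties of the commutator function. Section 4 extends multilinear maps to a diagonal.

Part 2 is about renormalization. Section 5 shows that the interior products belong to our spaces, section 6 proves the main theorem, and section 7 applies it to walls and to AdS spacetimes.

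\section{Preliminaries}

\subsection{The linear field}
Let $(M,g)$ be a connected globally hyperbolic spacetime with timelike boundary, of dimension $d+1\ge2$. By \cite{AFS}, its causal relation is a closed partial order and
$$M=\R\times\Sigma,\qquad g=-\mathsf n^2dt^2+g_t,$$
where $\Sigma$ is a manifold with boundary and the $g_t$ are Riemannian. We write $x=(t,\vec x)$ and only use charts coming from charts of $\Sigma$. We fix a boundary defining function $z\geq0$ on $\Sigma$, and take it as the last coordinate near the boundary. Smooth always means smooth up to the boundary. We write $\cE(M^n)$ for the smooth functions and $\cD(M^n)$ for those with compact support, which may meet the boundary. Their duals are $\cE'(M^n)$ and $\cD'(M^n)$.

The physical metric is $\hat g=z^{-2\kappa}g$ with $\kappa\in\{0,1\}$. The field $\phi$ is governed by $\hat P=-\Box_{\hat g}+m^2+\xi R_{\hat g}$, with real constants $m^2,\xi$. Throughout the paper we make the following assumption.

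\medskip
\noindent\textbf{Assumption 1}: A function $\zeta$ and a number $\sigma$ are given such that $z^{-\sigma}\zeta$ is smooth and positive, $V:=z^{-2\kappa}\zeta^{-1}\hat P\zeta$ is smooth, and
$$a:=2\sigma-\kappa(d-1)>-1,\qquad \Delta:=\tfrac12(a+d-1)\ge0 .$$

As in \cite{War}, we put $\phi=\zeta v$ and use the form
\begin{equation}\label{form}
q(v,w)=\int_M\big(g^{-1}(dv,dw)+Vvw\big)\,\zeta^2z^{\kappa(1-d)}\,\vol_g .
\end{equation}
Its density is $z^a$ times a smooth positive density. If $w$ is supported in the interior, then $q(v,w)=\int\zeta w\,\hat P(\zeta v)\vol_{\hat g}$. We define $P$ by $\langle Pv,w\rangle=q(v,w)$ for all $w\in\cD(M)$. The equation $Pv=0$ thus contains both the field equation and the boundary condition.

\begin{ex}\label{walls}\textbf{Moving walls :}
Let $\kappa=0$. For a Robin condition with a smooth real coefficient, take $\sigma=0$ and any positive smooth $\zeta$ satisfying that condition. Then $\Delta=(d-1)/2$. For the Dirichlet condition, take $\sigma=1$ and $\zeta=ze^{fz}$, with $f$ chosen so that $\hat P\zeta=0$ on $\partial M$. Then $\Delta=(d+1)/2$, and $v|_{\partial M}$ is proportional to the normal derivative of $\phi$.
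\end{ex}

\begin{ex}\label{ads}\textbf{Asymptotically AdS spacetimes :}
Let $\kappa=1$ and $g^{-1}(dz,dz)=1$ on $\partial M$. Let $\Delta(\Delta-d)=m^2-\xi d(d+1)$. For smooth $f$,
$$\hat P(z^sf)=\big(\Delta(\Delta-d)-s(s-d)\big)z^sf\quad\text{modulo }z^{s+1}\cE(M).$$
If $\Delta\neq(d-1)/2$, we can therefore choose $\zeta=z^\Delta e^{fz}$ so that $V$ is smooth. Assumption 1 then holds with $\sigma=\Delta$ whenever $\Delta>d/2-1$ and $\Delta\geq0$. This includes the standard boundary condition $\Delta\ge d/2$ for every mass allowed by the Breitenlohner--Freedman bound. The boundary field is $v|_{\partial M}=\lim z^{-\Delta}\phi$.
\end{ex}

\subsection{Reminder on time-ordered products}\label{reminder}
We put $\hbar=1$. A kernel $H$ defines on polynomial functionals the product
\begin{equation}\label{star}
F\star G=\sum_{L\geq0}\frac1{L!}\langle F^{(L)},H^{\otimes L}G^{(L)}\rangle,
\end{equation}
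provided the contractions make sense. A \emph{vertex} is a measure times a power $v^k$ of the field. For vertices $\Phi_1,\dots,\Phi_n$ with powers $\bk=(k_1,\dots,k_n)$, the time-ordered product $T=T(\Phi_1,\dots,\Phi_n)$ is a distribution on $M^n$ with values in functionals. We write $T_I$ for the product of the vertices indexed by $I$, and $T_\emptyset=1$. The axioms are the following.
\begin{enumerate}
\item[(T1)] There are kernels $\ft_\bj\in\cD'(M^n)$, depending on the measures but not on $\bk$, such that
$$T(\theta)=\sum_{\bj\le\bk}\binom{\bk}{\bj}\big\langle\ft_\bj,\ \theta\cdot v^{k_1-j_1}\otimes\dots\otimes v^{k_n-j_n}\big\rangle .$$
\item[(T2)] $T$ is symmetric in its vertices, and $\ft_\bj=0$ when $|\bj|$ is odd.
\item[(T3)] $T=T_I\star T_{I^c}$ on $C_I=\{x_i\notin J^-(x_j)\text{ for all }i\in I,\ j\notin I\}$.
\item[(T4)] $\sum_I(-1)^{|I|}\,\overline{T_I}\star T_{I^c}=0$.
\end{enumerate}
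For $I$ proper and non-empty, the open sets $C_I$ cover the complement of the total diagonal. We recall the algebraic step of \cite{EG,BF}. Assume that $\star$ is associative, that conjugation is an involution for it, and that functionals with causally disjoint supports commute. If the axioms hold for fewer than $n$ vertices, then (T3) defines consistently the products of $n$ vertices off the total diagonal, and they satisfy all four axioms there.

On a spacetime without boundary, a \emph{Hadamard kernel} is the two-point function of a Hadamard state plus a smooth real symmetric function. We use the existence theorem of \cite{HW1,HW2}, written for the coefficients of the Wick expansion.

\begin{theorem}[Hollands--Wald]\label{HW}
Fix $d$ and $\xi$. To each globally hyperbolic $(O,\hat g)$ without boundary, each $m^2$ and each Hadamard kernel $\hat H$, one can attach generalized functions $\hat\ft_\bk[\hat g,m^2,\hat H]$ on $O^n$, with $\hat\ft_0=1$ for $n=1$, which have the following properties.
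\begin{enumerate}
\item[(H0)] The kernels $\hat\ft_\bk\vol_{\hat g}^{\otimes n}$ satisfy (T1)--(T4) for the vertices $\phi^k\vol_{\hat g}$, the contractions being defined by H\"ormander's criterion.
\item[(H1)] Adding a smooth $h$ to $\hat H$ replaces $T$ by $\exp(\frac12\langle h,\delta^2/\delta\phi^2\rangle)T$.
\item[(H2)] $\hat\ft_\bk$ is natural under isometric embeddings preserving the orientations and the causal relation.
\item[(H3)] $\ell^{|\bk|(d-1)/2}\,\hat\ft_\bk[\ell^2\hat g,\ell^{-2}m^2,\ell^{1-d}\hat H]$ is a polynomial in $\log\ell$, of degree bounded in terms of $\bk$.
\item[(H4)] A smooth family $(\hat g_s,m_s^2)$ has, locally in $s$, Hadamard two-point functions $\Lambda_s$ whose joint wave front set in $(s,x,x')$ only contains covectors with $(x,x')$-part in the Hadamard cone of $\hat g_s$. For these, $\hat\ft_\bk[\hat g_s,m_s^2,\Lambda_s]$ is smooth in $s$ with values in distributions.
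\end{enumerate}
\end{theorem}
We fix any family $\hat\ft$ with these properties and call it the \emph{bulk prescription}.

\subsection{Elliptic regularity with a weight}
In this subsection $\Sigma$ is compact, and $d\mu$ is $z^a$ times a fixed smooth positive density on it. Let $X^k$ be the space of functions whose derivatives of order $\le k$ belong to $L^2(d\mu)$, and let $X^{-k}$ be its dual. Smooth functions are dense in $X^k$. By Hardy's and Sobolev's inequalities, $X^{k+k_0}\subset C^k(\Sigma)$ for a fixed $k_0$; see \cite{Kuf}. We can write
\begin{equation}\label{P}
P=\partial_tA_0\partial_t+K+A_1,\qquad\langle Kv,w\rangle=\int_\Sigma A(dv,dw)\,d\mu ,
\end{equation}
where $A_0>0$, $A_1$ and the positive definite tensor $A$ are smooth in $(t,\vec x)$. H\"older versions of the next lemma are known \cite{STV}; we include the short proof of the version we need.

\begin{lemma}\label{elliptic}
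For $k\ge0$, $(K+1)^{-1}:X^k\to X^{k+2}$ is bounded. It depends smoothly, in operator norm, on any parameters on which $A$ depends smoothly.
\end{lemma}
\begin{proof}
Let $Z^k\subset X^{-1}$ consist of the functionals $w\mapsto\int(fw+F\cdot dw)d\mu$ with $f\in X^k$ and $F$ a vector field of class $X^{k+1}$, with the quotient norm. The operator $K+1:X^{k+2}\to Z^k$ is bounded, injective and smooth in the parameters. It suffices to show that it is onto.

The Lax--Milgram theorem gives a solution $v\in X^1$, which has the required regularity in the interior. In a boundary chart, difference quotients show that the tangential derivatives of $dv$ of order $\le k+1$ are in $L^2(d\mu)$. Let $J$ be the $z$-component of $A\,dv-F$. The weak equation says that $\partial_z(z^aJ)=z^aG$ and that $z^aJ$ vanishes at $z=0$. Here $G$ is a combination of $f$, $v$, and tangential derivatives of order $\le1$ of $F$ and $dv$. Hence
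$$\partial_zJ(z)=G(z)-a\int_0^1\nu^aG(\nu z)\,d\nu .$$
The dilation $G\mapsto G(\nu\,\cdot)$ has norm at most $\nu^{-(a+1)/2}$ on $L^2(z^adz)$. As $a>-1$, the integral operator is bounded on that space, and the same holds after differentiation. So, in total order $\le k+1$, control of $dv$ with at most $l$ normal derivatives gives control of $J$, and then of $dv$, with $l+1$ normal derivatives. By induction $v\in X^{k+2}$.
\end{proof}

\part{Multilinear maps and propagators at a timelike boundary}

\section{Spaces of multilinear maps}

Our spaces are described by their bounded sets, and a map is bounded if it preserves them. Put $\langle\tau\rangle=1+|\tau|$, $\tau^\pm=\max(\pm\tau,0)$ and $\hat u(\tau,\vec x)=\int e^{it\tau}u(t,\vec x)dt$. Consider smooth functions $u$ on $\Sigma$ with values in $\cD'(\R)$. A set of such $u$ is \emph{bounded in $\cT$} if, for each $\chi\in\cD(M)$ supported in a chart, there is $r\geq0$ such that, uniformly on the set,
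$$|\partial_{\vec x}^\alpha\widehat{\chi u}(\tau,\vec x)|\le C_\alpha\langle\tau\rangle^{r+|\alpha|}\qquad\text{for all }\alpha .$$
It is \emph{bounded in $\cT_\pm$} if the stronger estimates
\begin{equation}\label{tame}
|\partial_{\vec x}^\alpha\widehat{\chi u}(\pm\tau,\vec x)|\le C_{\alpha,N}\langle\tau^+\rangle^{r+|\alpha|}\langle\tau^-\rangle^{-N}\qquad\text{for all }\alpha,N
\end{equation}
hold. A distribution $\rho$ on $\R$ acts by convolution in time, and we write $\rho_\epsilon=\epsilon^{-1}\rho(\cdot/\epsilon)$. Fix a real even $\chi_0\in\cD(\R)$ equal to $1$ near $0$, and put
$$\Pi=\frac12\,\delta+\frac{\chi_0(t)}{2\pi i}\,\mathrm{pv}\frac1t .$$
Then $\Pi^t=\overline\Pi=1-\Pi$, and $\hat\Pi-1_{\{\tau>0\}}$ decreases rapidly.

\begin{lemma}\label{algebra}
\begin{enumerate}
\item[(i)] $\cT_\pm$ is an algebra with bounded product. Bounded sets of $\cE(M)$ are bounded in it. Differential operators and diffeomorphisms of $\Sigma$ act boundedly on it.
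\item[(ii)] $\Pi:\cT\to\cT_+$ and $1-\Pi:\cT\to\cT_-$ are bounded.
\item[(iii)] For $\rho\in\cD(\R)$, $\rho:\cT\to\cE(M)$ is bounded. The operators $\rho_\epsilon$ and $\partial_\epsilon\rho_\epsilon$, $0<\epsilon\le1$, are uniformly bounded on $\cT_\pm$ and on $\cE'(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The product is defined by convolution in $\tau$. If $\tau=\tau_1+\tau_2$, then $|\tau_i|\le\tau^++\tau_1^-+\tau_2^-$ and $\tau^-\le\tau_1^-+\tau_2^-$. So factors satisfying \eqref{tame} with $r_1,r_2$ have a product satisfying it with $r_1+r_2+2$. The distributions $\rho_\epsilon u$ and $\partial_\epsilon\rho_\epsilon u$ are averages of time translates of $u$ and of $\partial_tu$. The other claims are read off from the definitions.
\end{proof}

The next definition adapts the operadic microcausal condition of \cite[\S5]{Dab}. A set of kernels $f\in\cE'(M^n)$ with a common compact support is \emph{bounded in $\cA_n$} if
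$$f(u_1\otimes\dots\otimes u_n)$$
stays bounded when the $u_i$ are smooth functions ranging over a bounded set of $\cT_+$, and likewise for $\cT_-$. A kernel $f$ on an open subset of $M^n$ is \emph{admissible} if $\chi f\in\cA_n$ for every test function $\chi$ on that subset.

We use the following elementary expansion. The elements of a bounded set of $\cD(M^n)$, respectively $\cE'(M^n)$, can be written
\begin{equation}\label{expansion}
\sum_jc_j\,e_{j,1}\otimes\dots\otimes e_{j,n},\qquad\sum_j|c_j|\le C,
\end{equation}
with the $e_{j,i}$ in a fixed bounded set of $\cD(M)$, respectively $\cE'(M)$. This follows by Fourier series in charts, using Seeley's extension operator at the boundary. In particular, multiplication by bounded sets of $\cE(M^n)$ preserves bounded sets of $\cA_n$, so admissibility is a local property. By the Banach--Steinhaus theorem, bounded sets of $\cA_n$ are bounded in $\cE'(M^n)$.

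Fix a real even $\rho\in\cD(\R)$ of integral one. A \emph{propagator} $B$ is a pair of bounded linear maps
$$B:\cE'(M)\to\cT_+,\qquad B^t:\cE'(M)\to\cT_-$$
such that the kernels of $B_\epsilon=\rho_\epsilon B\rho_\epsilon$ and of $\rho_\epsilon B^t\rho_\epsilon$ are transposes of one another. These kernels are smooth by lemma \ref{algebra}(iii). A set of propagators is bounded if both maps are uniformly bounded.

\begin{proposition}\label{contraction}
Let $f\in\cA_n$, $f'\in\cA_{n'}$, let $B_1,\dots,B_L$ be propagators, and choose indices $i_l\le n$, $j_l\le n'$. The limit
$$f(x)f'(x')\prod_lB_l(x_{i_l},x'_{j_l}):=\lim_{\epsilon\to0}f(x)f'(x')\prod_lB_{l,\epsilon}(x_{i_l},x'_{j_l})$$
exists, with an error $O(\epsilon)$ in $\cA_{n+n'}$. It is a bounded multilinear function of $(f,f',B_1,\dots,B_L)$ with values in $\cA_{n+n'}$.
\end{proposition}
\begin{proof}
Let all data range over bounded sets, and suppose first that the $B_l$ have smooth kernels. We test on smooth functions $u_i,u'_j$ bounded in $\cT_+$. By lemma \ref{algebra}(i), the forms
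$$(w_1,\dots,w_L)\mapsto f'\Big(\bigotimes_ju_j'\prod_{l:\,j_l=j}w_l\Big)$$
range over a bounded set of $\cE'(M^L)$. Expand them as $\sum_kc_k\bigotimes_le_{k,l}$ by \eqref{expansion}. The number to be estimated is then
$$\sum_kc_k\,f\Big(\bigotimes_iu_i\prod_{l:\,i_l=i}B_le_{k,l}\Big).$$
It is bounded because the arguments of $f$ are smooth and bounded in $\cT_+$. For $\cT_-$, we exchange $f$ with $f'$ and use the $B_l^t$.

In general $B_{l,\epsilon}$ and $\partial_\epsilon B_{l,\epsilon}$ form bounded sets of propagators with smooth kernels. So the regularized contraction and its $\epsilon$-derivative are bounded in $\cA_{n+n'}$, and we integrate in $\epsilon$.
\end{proof}

If $B$ is a Hadamard kernel on a spacetime without boundary, $B_\epsilon\to B$ in H\"ormander's topology for any closed conic neighbourhood of its wave front set. Hence these contractions agree with those of (H0) when both are defined.

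Let $\mathscr W$ be the space of finite sums $F(v)=\sum_nf_n(v^{\otimes n})$ with $f_n\in\cA_n$. Let $H$ be a propagator with $\overline H=H^t$. By proposition \ref{contraction}, formula \eqref{star} defines a bounded product on $\mathscr W$. It is associative, and conjugation is an involution, since this holds for the smooth kernels $H_\epsilon$ and the errors are $O(\epsilon)$. For the same reason, $F$ and $G$ commute if $H=H^t$ near the product of their supports. Since $\cT_\pm$ are algebras, formula (T1) with admissible kernels defines elements of $\mathscr W$.

We call a family of admissible kernels, or of propagators, \emph{regular} if it is smooth in its parameters as a distribution and each parameter derivative is locally bounded in the senses above. By Taylor's formula, contractions of regular families are regular and obey Leibniz' rule.

\section{Control of the commutator function by mapping properties}

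Let $G^{\rm ret}$ and $G^{\rm adv}$ be the retarded and advanced inverses of $P$, whose construction is recalled below, and let $E=G^{\rm adv}-G^{\rm ret}$.

\begin{proposition}\label{linear}
$E:\cE'(M)\to\cT$ is bounded, its kernel is supported on causally related pairs of points, and $[\Pi,E]$ has a smooth kernel. The operator
\begin{equation}\label{H}
H=\tfrac i2(\Pi E+E\Pi)
\end{equation}
is a propagator with $H-H^t=iE$ and $\overline H=H^t$. If the coefficients in \eqref{P} depend smoothly on parameters, the same bounds hold locally uniformly for all parameter derivatives. In particular $H$ is then a regular family.
\end{proposition}
\begin{proof}
In the first three steps $\Sigma$ is compact. We write $W^j(X)$, $j\in\mathbb Z$, for the local Sobolev spaces in time with values in a Hilbert space $X$. When $G^{\rm ret}$ or $G^{\rm adv}$ acts, supports are bounded in the past or in the future. We say that an operator $Q$ is \emph{of order $r$ from $X$ to $X'$} if, for all $j\in\mathbb Z$, the maps
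$$Q:W^{j+r}(X)\to W^j(X'),\qquad[\Pi,Q]:W^{-j}(X)\to W^j(X')$$
are bounded. Orders add under composition, and $\partial_t$ has order $1$. A smooth operator-valued function $Q(t)$ has order $0$, because $[\Pi,Q]$ has the smooth kernel
$$\frac{\chi_0(t-t')}{2\pi i}\,\frac{Q(t')-Q(t)}{t-t'} .$$
Thus $P$ and its parameter derivatives have order $2$ from $X^1$ to $X^{-1}$.

\step1{Regularity in time.}
The energy method \cite[Ch.~3, \S8]{LM} solves $Pv=f$ uniquely for $f,v$ vanishing in the far past. On bounded time intervals it gives
$$\|v\|_{W^j(X^1)}\le C_j\|f\|_{W^{j+1}(X^{-1})},\qquad j\geq0,$$
uniformly in the parameters. To see this, differentiate the Galerkin equations $j$ times, pair with $\partial_t^{j+1}v$, integrate by parts once in time in the terms containing $f$ or a derivative of $K$, and apply Gronwall's lemma. Since $G^{\rm ret}=(G^{\rm adv})^t$, transposition gives the same bound for $j<0$. For either Green operator $G$ we have
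$$[\Pi,G]=-G[\Pi,P]G,\qquad G_s-G_{s'}=-G_s(P_s-P_{s'})G_{s'} .$$
The first identity shows that $G$ has order $1$ from $X^{-1}$ to $X^1$. The second shows that its parameter derivatives exist and have finite order. The same then holds for $E$.

\step2{Regularity in space.}
Put $R=(K+1)^{-1}(1-A_1-\partial_tA_0\partial_t)$. By lemma \ref{elliptic}, $R$ and its parameter derivatives have order $2$ from $X^k$ to $X^{k+2}$. From $PE=0$ and $E^t=-E$ we get
$$E=R^lE(R^t)^{l'}\qquad(l,l'\geq0).$$
So each parameter derivative of $E$ has order $r+2l+2l'$ from $X^{-1-2l'}$ to $X^{1+2l}$, with $r$ independent of $l,l'$. A bounded set of $\cE'(M)$ is bounded in some $W^{-j}(X^{-1-2l'})$. Its image is therefore bounded in $W^{-r'-2l}(X^{1+2l})$ for one $r'$ and all $l$. As $X^{k+k_0}\subset C^k$, it is bounded in $\cT$. In the same way $[\Pi,E]$ is bounded from $\cE'(M)$ to $\cE(M)$. The claims on $H$ now follow from lemma \ref{algebra}(ii) and
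$$H=i\Pi E-\tfrac i2[\Pi,E],\qquad H^t=-i(1-\Pi)E-\tfrac i2[\Pi,E].$$

\step3{Supports.}
Let $f$ be smooth with compact support in the interior, and $v=G^{\rm ret}f$. Up to any given time, $J^+(\operatorname{supp}f)$ is a set $\{t\ge\vartheta(\vec x)\}$, where $\vartheta$ is Lipschitz. We apply the local energy inequality in $\{t<\vartheta(\vec x)\}$, by testing the equation against $\partial_tv$ times Lipschitz approximations of the indicator function of this set. These test functions lie in $X^1$, so there is no term on $\partial M$. On the graph of $\vartheta$ we have $A(d\vartheta,d\vartheta)\le A_0$ almost everywhere, because the graph is achronal. Hence the flux through it,
$$A_0(\partial_tv)^2+A(dv,dv)+v^2+2\,\partial_tv\,A(dv,d\vartheta),$$
is non-negative, and Gronwall's lemma gives $v=0$ below the graph. This proves the support property.

\step4{General $\Sigma$.}
Given a compact set $N\subset M$, choose a compact smooth domain $\Sigma_1\subset\Sigma$ such that $\R\times\Sigma_1$ is a neighbourhood of $J^+(N)\cap J^-(N)$. Keep the metric, and adjust the density of \eqref{form} near the new part of the boundary. By the support property, the Green operators on $N\times N$ do not depend on these choices. This defines them on $M$, and all our statements are local.
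\end{proof}

\begin{remark}\label{hadamard}
Let $\Lambda_s$ be as in (H4), and $\Lambda_s'=\zeta_s^{-1}\Lambda_s\zeta_s^{-1}$. On the joint wave front set of $\Lambda'_s$, both time frequencies are non-zero and have fixed signs. Hence $\Pi\Lambda'_s\equiv\Lambda'_s\Pi\equiv\Lambda'_s$ modulo kernels smooth in $(s,x,x')$. Since $iE_s=\Lambda_s'-(\Lambda'_s)^t$, we get $H_s\equiv\Lambda'_s$ when there is no boundary. In general, shrinking the support of $\chi_0$ changes $H_s$ by a smooth kernel, by lemma \ref{algebra}(iii). So, modulo smooth kernels, $H_s$ near an interior point of the diagonal only depends on the local data, and $\zeta H\zeta$ is a Hadamard kernel there.
\end{remark}

\section{Scaling and extension of multilinear maps}

We treat two cases together. In the \emph{boundary case}, charts take values in $\mathbb H=\R^d\times[0,\infty)$, we put $e=d$, and $Y\subset M^n$ is the total diagonal of $\partial M$. In the \emph{interior case}, $\partial M=\emptyset$ and $\kappa=\sigma=0$, so that $\Delta=(d-1)/2$. Then $\mathbb H=\R^{d+1}$, $e=d+1$, and $Y$ is the total diagonal. For $p\in\R^e\subset\mathbb H$ put
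$$\delta_{p,\lambda}(x)=p+\lambda x,$$
acting on all variables of $\mathbb H^n$ at once. On $\mathbb H^n$ we use coordinates $(y,\varrho)$, where $y\in\R^e$ consists of the first $e$ coordinates of $x_1$, and $\varrho$ consists of the remaining coordinates of $x_1-y,\dots,x_n-y$. Thus $Y=\{\varrho=0\}$.

For a kernel $f$, let $f_{p,\lambda}(\theta)=f(\theta\circ\delta_{p,\lambda}^{-1})$. An admissible kernel $f$ has \emph{weight $\omega$} if, for all $\epsilon>0$, all $\beta$ and all $\chi\in\cD(\mathbb H^n)$, the kernels
\begin{equation}\label{weight}
\lambda^{\omega+\epsilon}\,\chi\,\partial_p^\beta f_{p,\lambda}
\end{equation}
are bounded in $\cA_n$ for $p$ in compact sets and $\lambda$ small. For a kernel defined off $Y$, we only use $\chi$ supported off $Y$. A distribution has \emph{weak weight $\omega$} if \eqref{weight} is bounded in $\cE'$. These notions do not depend on the chart. Indeed, for a change of chart $\varphi$, the maps $\delta_{\varphi(p),\lambda}^{-1}\circ\varphi\circ\delta_{p,\lambda}$ are diffeomorphisms of space which depend smoothly on $(p,\lambda)$ up to $\lambda=0$. Multiplication by a smooth function preserves weights.

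The \emph{rescaled data} are
$$g^{p,\lambda}_{ij}=g_{ij}\circ\delta_{p,\lambda},\qquad\zeta^{p,\lambda}=\lambda^{-\sigma}\zeta\circ\delta_{p,\lambda},\qquad (m^2)^{p,\lambda}=\lambda^{2-2\kappa}m^2 .$$
Their potential is $\lambda^2V\circ\delta_{p,\lambda}$. On any fixed compact part of $\mathbb H$, they define forms \eqref{form} which are smooth in $(p,\lambda)$ up to $\lambda=0$. Localizing as in Step 4 above, we obtain kernels $E^{p,\lambda}$ and a regular family of propagators $H^{p,\lambda}$.

\begin{lemma}\label{zoomH}
On compact subsets of $\mathbb H^2$ and for small $\lambda$,
$$\lambda^{2\Delta}H\circ\delta_{p,\lambda}=H^{p,\lambda}+h_{p,\lambda},$$
where $h_{p,\lambda}$ is smooth and is $O(|\log\lambda|)$, together with its derivatives in $x$, $x'$, $p$ and any further smooth parameters. Consequently, contracting kernels of weights $\omega,\omega'$ with $L$ factors $H$ gives a kernel of weight $\omega+\omega'+2L\Delta$.
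\end{lemma}
\begin{proof}
The form $q$ scales with the factor $\lambda^{a+d-1}=\lambda^{2\Delta}$. By finite propagation speed, $\lambda^{2\Delta}E\circ\delta_{p,\lambda}=E^{p,\lambda}$ on compact sets. With $\psi=-\chi_0'/(2\pi i)\in\cD(\R)$ we have
$$\Pi=\Pi_\lambda+\int_\lambda^1\psi_\nu\,\frac{d\nu}\nu .$$
In \eqref{H}, the term $\Pi_\lambda$ gives $H^{p,\lambda}$. For a small fixed $\nu_0$, the scales $\nu\geq\nu_0$ contribute a fixed smooth kernel to $H$. The remaining scales contribute to $h_{p,\lambda}$ the term
$$\int_\lambda^{\nu_0}(\lambda/\nu)^{2\Delta}\,Q_{p,\nu}(\lambda x/\nu,\lambda x'/\nu)\frac{d\nu}\nu,\qquad Q_{p,\nu}=\tfrac i2(\psi E^{p,\nu}+E^{p,\nu}\psi).$$
The $Q_{p,\nu}$ are bounded in $C^\infty$ with their parameter derivatives, by proposition \ref{linear} and lemma \ref{algebra}(iii). Since $\Delta\ge0$, the estimate follows. For the last claim, apply proposition \ref{contraction} and Leibniz' rule to the rescaled kernels.
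\end{proof}

The next lemma replaces translation invariance in Theorem 0 of \cite{EG}. It lets us treat elements of $\cT_\pm$ as if they were smooth, once we integrate over the centre of scaling.

\begin{lemma}\label{key}
Let $g_p$, $p\in\R^e$, be kernels on $\mathbb H^n$ such that, for each $\beta$, the $\partial_p^\beta g_p$ form a bounded set of $\cA_n$. Let $\theta=u_1\otimes\dots\otimes u_n$, where the $u_i$ are smooth, supported in a fixed compact set, and all bounded in $\cT_+$ or all bounded in $\cT_-$. Then every derivative of
$$\Theta(\lambda)=\int g_p(\theta\circ\delta_{p,\lambda})\,dp$$
is bounded on bounded intervals of $[0,\infty)$, uniformly in these data.
\end{lemma}
\begin{proof}
A derivative in $\lambda$ multiplies $g_p$ by a coordinate and differentiates one $u_i$. So it suffices to bound $\Theta$ itself, say for $\cT_+$. Only $p$ in a fixed compact set contribute, so we may cut off $g_p$ in $p$. Write $p=(p^0,\vec p)$. By Fourier inversion in time,
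$$\Theta(\lambda)=(2\pi)^{-n}\int_{\R^n}d\tau\int dp\;e^{-ip^0\sum_i\tau_i}\,g_p(w_1\otimes\dots\otimes w_n),$$
where $w_i(t,\vec x)=e^{-i\lambda\tau_it}\,\hat u_i(\tau_i,\vec p+\lambda\vec x)$ does not depend on $p^0$.

If $\tau_i\ge0$, then $w_i$ has time frequency $\lambda\tau_i\geq0$, and \eqref{tame} gives
$$|\partial^\alpha_{\vec x}w_i|\le C_\alpha\langle\tau_i\rangle^r\langle\lambda\tau_i\rangle^{|\alpha|}.$$
Hence $\langle\tau_i\rangle^{-r}w_i$ is bounded in $\cT_+$. If $\tau_i<0$, then $\langle\tau_i\rangle^Nw_i$ is bounded in $C^\infty$ for each $N$. Integrating by parts $N$ times in $p^0$, we bound the inner integral by
$$C_N\Big\langle\sum_i\tau_i\Big\rangle^{-N}\prod_i\langle\tau_i^+\rangle^r\langle\tau_i^-\rangle^{-N}\le C_N'\langle\tau\rangle^{nr-N}.$$
Here we used $\sum|\tau_i|=\sum\tau_i+2\sum\tau_i^-$. The bound is integrable for $N$ large.
\end{proof}

\begin{proposition}\label{extension}
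\begin{enumerate}
\item[(i)] A kernel $f^0$ of weight $\omega$ on $M^n\setminus Y$ has an extension $f$ of weight $\omega$ on $M^n$. For given $n$ and $\omega$, the extension can be chosen linear in $f^0$.
\item[(ii)] A distribution of weak weight $\omega$ supported in $Y$ is locally of the form
$$\theta\mapsto\sum_{|\alpha|\le\omega+e}\int c_\alpha(y)\,\partial_\varrho^\alpha\theta(y,0)\,dy$$
with smooth $c_\alpha$. In particular it is admissible, and it vanishes if $\omega+e<0$.
\end{enumerate}
Both statements are uniform over sets of kernels satisfying uniform bounds.
\end{proposition}
\begin{proof}
(i) By a partition of unity, assume that $f^0$ has bounded support in one chart. Choose $\psi=\psi_1(y)\psi_2(|\varrho|)\in\cD(\mathbb H^n\setminus Y)$ with $\int\psi_1dy=\int\psi_2(\nu)d\nu/\nu=1$. The function
$$\Psi=\int_0^1\frac{d\lambda}{\lambda}\int\lambda^{-e}\,\psi\circ\delta_{p,\lambda}^{-1}\,dp$$
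equals $1$ for small $\varrho\neq0$. So $(1-\Psi)f^0$ extends by zero, and it remains to extend $\Psi f^0$.

Put $k=\max(\lfloor\omega+e\rfloor,-1)$ and $D=\omega+e+\epsilon$, with $\epsilon>0$ so small that $D<k+1$. Put $g_{p,\lambda}=\lambda^{-e}\psi f^0_{p,\lambda}$. By hypothesis, the families $p\mapsto\lambda^Dg_{p,\lambda}$ satisfy the assumption of lemma \ref{key}, uniformly in $0<\lambda\le1$. Let $\theta_p$ be the Taylor polynomial of order $k$ of $\theta$ at $(p,\dots,p)$, with $\theta_p=0$ if $k=-1$. We define
$$f(\theta)=\int_0^1\frac{d\lambda}\lambda\int g_{p,\lambda}\big((\theta-\theta_p)\circ\delta_{p,\lambda}\big)\,dp .$$
The integral converges since $D<k+1$, and $f=\Psi f^0$ off $Y$. A change of variables gives, for $p'\in\R^e$ and $0<\nu\le1$,
$$f_{p',\nu}(\theta)=\nu^e\int_0^{1/\nu}\frac{d\lambda}\lambda\int g_{p'+\nu p,\,\nu\lambda}\big((\theta-\theta_p)\circ\delta_{p,\lambda}\big)\,dp .$$
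Take $\theta$ as in lemma \ref{key}. For fixed $p',\nu,\lambda$, let $\Theta$ be the function of that lemma for the family $p\mapsto(\nu\lambda)^Dg_{p'+\nu p,\nu\lambda}$. The inner integral equals
$$(\nu\lambda)^{-D}\Big(\Theta(\lambda)-\sum_{j\le k}\frac{\lambda^j}{j!}\Theta^{(j)}(0)\Big).$$
As $\psi$ is supported off $Y$, there is $\lambda_1\geq1$, depending only on the supports, such that $\Theta(\lambda)=0$ for $\lambda\geq\lambda_1$. By lemma \ref{key}, the bracket is $O(\lambda^{k+1})$ for $\lambda\le\lambda_1$. For $\lambda\geq\lambda_1$, it vanishes if $k=-1$, and otherwise it is $O(\lambda^k)$ with $k<D$. Therefore
$$f_{p',\nu}(\theta)=O(\nu^{e-D})=O(\nu^{-\omega-\epsilon}).$$
Derivatives in $p'$ only act on $g$ and obey the same bound. Taking $\nu=1$ shows that $f$ is admissible, and small $\nu$ shows that it has weight $\omega$.

(ii) Locally, $f$ is a finite sum of the stated form with distributions $c_\alpha$. Test $f_{p,\lambda}$ on a function equal to $w(y)\varrho^\alpha/\alpha!$ near $Y$. The hypothesis gives, for every test function $w$ and every $\beta$,
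$$\partial_p^\beta\,\mathsf c(p,\lambda)=O(\lambda^{|\alpha|-\omega-e-\epsilon}),\qquad\mathsf c(p,\lambda):=\int c_\alpha(p+\lambda y)w(y)\,dy .$$
If $|\alpha|>\omega+e$, letting $\lambda\to0$ gives $c_\alpha=0$. In general, a $\lambda$-derivative of $\mathsf c$ is a sum of $p$-derivatives of such functions for other $w$. So all $\partial_\lambda^j\partial_p^\beta\mathsf c$ obey the same bound. Integrating sufficiently many times in $\lambda$ shows that $\partial_p^\beta\mathsf c$ is bounded as $\lambda\to0$. Thus all derivatives of $c_\alpha$ are locally bounded. Admissibility follows from lemma \ref{algebra}(i).
\end{proof}

\part{Time-ordered products up to the boundary}

\section{Control of the bulk prescription}

We express the bulk prescription in the variable $v$ by putting
$$b_\bk[\hat g,m^2,\zeta,H]=\prod_i\zeta(x_i)^{-k_i}\;\hat\ft_\bk[\hat g,m^2,\zeta H\zeta].$$
For the data of $M$ and $H$ as in \eqref{H}, we just write $b_\bk$. By remark \ref{hadamard} and (H2), it is defined near the total diagonal of the interior. In a chart we regard it as a kernel by means of Lebesgue measure.

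A \emph{model family} is a smooth family of data $(g,m^2,\zeta)$ on $\R\times\mathbb T^d$, with $\kappa=\sigma=0$ and $g$ split as in section 1. Its functions $b_\bk$ are called \emph{model coefficients}. By remark \ref{hadamard}, (H1) and (H4), they are smooth in the parameters with values in distributions.

\begin{lemma}\label{transfer}
Fix $p_0\in\R^e$ and a point of $\mathbb H^n$. In the boundary case, assume that this point lies on the total diagonal of the interior. Near this point, and for $(p,\lambda)$ near $(p_0,0)$, there is a finite decomposition
$$b_\bk\circ\delta_{p,\lambda}=\lambda^{-|\bk|\Delta}\sum_jh^{(j)}_{p,\lambda}\,b^{(j)}_{p,\lambda}.$$
The $b^{(j)}$ are model coefficients in $n$ variables, for families smooth in $(p,\lambda)$ up to $\lambda=0$. The $h^{(j)}$ are smooth functions which are $O(\lambda^{-\epsilon})$ for each $\epsilon>0$, together with their derivatives in $x$ and $p$. Further smooth parameters may be included with $p$.
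\end{lemma}
\begin{proof}
Put $\ell=\lambda^{1-\kappa}$ and $\hat g^{p,\lambda}=z^{-2\kappa}g^{p,\lambda}$. Then $\delta_{p,\lambda}^*\hat g=\ell^2\hat g^{p,\lambda}$, and $\lambda^{\sigma}=\lambda^\Delta\ell^{(1-d)/2}$ by Assumption 1. So (H2) and lemma \ref{zoomH} give
$$b_\bk\circ\delta_{p,\lambda}=\lambda^{-|\bk|\Delta}\,b_\bk\big[\ell^2\hat g^{p,\lambda},\ \ell^{-2}(m^2)^{p,\lambda},\ \ell^{\frac{1-d}2}\zeta^{p,\lambda},\ H^{p,\lambda}+h_{p,\lambda}\big].$$
Regard $\ell$ as an independent variable in the last factor. By (H3), this factor is a polynomial in $\log\ell$ of degree at most some fixed $J$. By interpolation, it is a combination of its values at $\ell=1,2,\dots,2^J$, with coefficients polynomial in $\log\lambda$.

Each of these values of $\ell$ gives data which are smooth up to $\lambda=0$ and define the same form $q$. By a cutoff, we extend them to a model family. The cutoff is taken outside a large ball in the interior case, and outside a small interior ball in the boundary case. By (H2) and remark \ref{hadamard}, the only effect near the given point is to change $H^{p,\lambda}$ by a smooth kernel depending smoothly on the parameters. Finally (H1) removes this kernel and $h_{p,\lambda}$, at the cost of factors polynomial in them.
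\end{proof}

\begin{proposition}\label{bulk}
Model coefficients are regular families of admissible kernels.
\end{proposition}
\begin{proof}
We argue by induction on $n$, for all model families at once. Off the total diagonal, (T3) writes $b_\bk$ as a sum of contractions of coefficients in fewer variables with the propagator $H$. The same $I$ can be used near a given point and parameter value. By propositions \ref{contraction} and \ref{linear}, the claim therefore holds off the total diagonal, for every model family.

Apply this to the families in lemma \ref{transfer}, in the interior case. It follows that $b_\bk$ and its parameter derivatives have weight
$$\omega=|\bk|(d-1)/2-n(d+1)$$
off the total diagonal, locally uniformly in the parameters. Model coefficients are smooth in the parameters as distributions, so the same lemma gives weak weight $\omega$ everywhere. Proposition \ref{extension}(i) provides an extension of weight $\omega$ of the off-diagonal part. The difference between $b_\bk$ and this extension is supported on the diagonal and has weak weight $\omega$, so it is admissible by proposition \ref{extension}(ii). The same applies uniformly to each parameter derivative. For $n=1$ there is no off-diagonal part, and only the last argument is needed.
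\end{proof}

\section{Existence and power counting}

From now on we are in the boundary case. Let $S^\gamma$ be the Fr\'echet space of real smooth functions $c$ on the interior such that all $z^{-\gamma}(z\partial_z)^j\partial_y^\beta c$ are bounded on compact subsets of boundary charts. We use two kinds of vertices, each with a dimension $[\Phi]$:
\begin{align*}
&\text{bulk vertices}&&\Phi=c\,v^k\,\vol_g\quad(c\in S^\gamma),&&[\Phi]=k\Delta-\gamma-d-1,\\
&\text{boundary vertices}&&\Phi=v^k\,\vol_{\partial M},&&[\Phi]=k\Delta-d .
\end{align*}
The exponent $\gamma\in\R$ is part of the data of a bulk vertex. The interaction $\phi^k\vol_{\hat g}$ is a bulk vertex with $\gamma=k\sigma-\kappa(d+1)$, so that
\begin{equation}\label{dimension}
[\phi^k\vol_{\hat g}]=(1-\kappa)\Big(k\,\frac{d-1}2-d-1\Big).
\end{equation}

\begin{theorem}\label{main}
Under Assumption 1, and for every bulk prescription, there are time-ordered products of all bulk and boundary vertices, with values in $(\mathscr W,\star)$, which satisfy (T1)--(T4) and the following conditions.
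\begin{enumerate}
\item[(a)] The kernel $\ft_\bk$ attached to $\Phi_1,\dots,\Phi_n$ is admissible and has weight $\sum_i[\Phi_i]$.
\item[(b)] For bulk vertices, $\ft_\bk=b_\bk\bigotimes_ic_i\vol_g$ near the total diagonal of the interior. In the variable of a boundary vertex, $\ft_\bk$ is supported in $\partial M$. Moreover $T(v^k\vol_{\partial M})(\theta)=\int_{\partial M}\theta v^k\vol_{\partial M}$.
\item[(c)] The kernels are multilinear in the $c_i$, and (a) holds uniformly for $c_i$ in bounded sets of $S^{\gamma_i}$.
\end{enumerate}
Suppose that two systems satisfying (T1)--(T4), (a) and (b) agree for fewer than $n$ vertices. Then their values $T(\Phi_1,\dots,\Phi_n)(\theta)$ differ, in each chart, by a finite sum of surface terms
$$\int_{\partial M}f\;(\partial^{\alpha_0}\theta)|_Y\;\partial^{\alpha_1}v\cdots\partial^{\alpha_l}v\;\vol_{\partial M},$$
with $f$ smooth and
\begin{equation}\label{counting}
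l\Delta+\sum_{j=0}^l|\alpha_j|\le d+\sum_{i=1}^n[\Phi_i],\qquad l\equiv|\bk|\pmod2 .
\end{equation}
\end{theorem}
\begin{proof}
By propositions \ref{contraction} and \ref{linear}, $(\mathscr W,\star)$ is a $*$-algebra in which causally disjoint functionals commute. For a single boundary vertex we use the formula in (b). Its only non-zero kernel is $\ft_0=\vol_{\partial M}$, which has weight $-d$, as required. In all other cases, assume the products of fewer than $n$ vertices constructed.

\step1{Definition off $Y$.}
The algebraic step of subsection \ref{reminder} defines kernels $\ft^0_\bk$ off the total diagonal. Near the total diagonal of the interior we define $\ft_\bk^0$ by (b); it is zero there if some $\Phi_i$ is a boundary vertex. The two definitions agree on their common domain, by (H0) and the induction hypothesis. So $\ft^0_\bk$ is defined on $M^n\setminus Y$ and satisfies (T1)--(T4) there. It is admissible by propositions \ref{contraction} and \ref{bulk}, since near an interior point the data extend to a model.

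\step2{The weight.}
We show that $\ft^0_\bk$ has weight $\omega=\sum_i[\Phi_i]$. By compactness and a partition of unity, it suffices to bound \eqref{weight} for $p$ near some $p_0$ and for $\chi$ supported near a point of $\mathbb H^n\setminus Y$.

Suppose first that this point is off the total diagonal. It lies in some $C_I$ for the constant metric $g(p_0)$. Then $\delta_{p,\lambda}$ maps a fixed neighbourhood of it into $C_I$ for all $(p,\lambda)$ near $(p_0,0)$. On $C_I$, the kernel $\ft^0_\bk$ is a finite sum of contractions of a kernel of $T_I$ and a kernel of $T_{I^c}$. In a term with $L$ factors $H$, the powers of the vertices are lowered by $2L$ in total. So the weights of the two kernels add up to $\omega-2L\Delta$, and the contraction has weight $\omega$ by lemma \ref{zoomH}.

Otherwise the point is on the total diagonal of the interior, and we may assume that all vertices are bulk vertices. Near this point, the functions $\lambda^{-\gamma_i}c_i\circ\delta_{p,\lambda}$ are bounded in $C^\infty$ with their $p$-derivatives. Each volume element contributes a factor $\lambda^{d+1}$. Lemma \ref{transfer} and proposition \ref{bulk} then give the weight $|\bk|\Delta-\sum_i(\gamma_i+d+1)=\omega$.

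\step3{Extension.}
Extend all $\ft^0_\bk$ by proposition \ref{extension}(i), and average over permutations. This gives products $T'$ with all the required properties except possibly (T4). Put
$$Q=\sum_{I\neq\emptyset,\ I^c\neq\emptyset}(-1)^{|I|}\,\overline{T_I}\star T_{I^c},\qquad T=\tfrac12\big(T'-(-1)^n\overline{T'}-Q\big).$$
By Wick's theorem $Q$ has the form (T1), and its kernels have the weights in (a) by lemma \ref{zoomH}. Since (T4) holds off $Y$, we have $T=T'$ there. Since $\overline Q=(-1)^nQ$, we have $T+(-1)^n\overline T+Q=0$, which is (T4). Every operation used is multilinear and bounded in the $c_i$, so (c) holds.

\step4{Uniqueness.}
The kernels $\ft_\bj$, $\bj\le\bk$, of the two systems agree off $Y$ by (T3) and (b). With $l=|\bk|-|\bj|$, their difference has weight $\sum_i[\Phi_i]-l\Delta$, and it vanishes unless $|\bj|$ is even. Proposition \ref{extension}(ii) with $e=d$, formula (T1) and Leibniz' rule give the stated surface terms.
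\end{proof}

\section{Application to moving walls and anti-de Sitter spacetimes}

Let $F$ be a finite sum of vertices smeared with real functions in $\cD(M)$ and multiplied by formal coupling constants. Theorem \ref{main} provides the unitary formal series
$$S(F)=\sum_n\frac{i^n}{n!}T(F,\dots,F),\qquad S_F(G)=S(F)^{-1}\star S(F+G).$$
The coefficients of $S_F(G)$ are the interacting fields and their time-ordered products. By the algebraic consequences of (T3) explained in \cite{BF}, $S_F(G)$ and $S_F(G')$ commute when $G$ and $G'$ have causally disjoint supports. We thus get an interacting local net in which both the interaction and the observables may reach the boundary.

If all coefficients $c_i$ vanish near $\partial M$, the kernels can be extended by zero across $Y$ at every step. This gives the ordinary products, which only involve the bulk prescription. We write $S^0$ for their $S$-matrix. For a sum $F$ of bulk vertices, let $F_\epsilon$ be obtained by replacing each $c$ by $c^\epsilon=(1-\chi_0(z/\epsilon))c$.

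\begin{theorem}\label{adiabatic}
Assume $2\Delta>d$. Let $F$ consist of bulk vertices with $k$ even and $[\Phi]\le0$. Let $G$ consist of bulk vertices whose coefficients vanish near $\partial M$. Then, at each order in the couplings and for every $0<\eta<2\Delta-d$,
$$\frac{S^0(F_\epsilon+G)}{S^0(F_\epsilon)|_{v=0}}=\frac{S(F+G)}{S(F)|_{v=0}}+O(\epsilon^\eta),\qquad S^0_{F_\epsilon}(G)=S_F(G)+O(\epsilon^\eta)$$
in $\mathscr W$. In particular, the limits are determined by the bulk prescription.
\end{theorem}
\begin{proof}
Define connected kernels $\ft^c_\bj$ by writing $\ft_\bj$ as the sum, over the partitions of $\{1,\dots,n\}$, of the tensor products of the $\ft^c$ of the blocks. They have the same weights as the $\ft_\bj$. The series $S$ is the exponential, for the pointwise product, of the corresponding connected series. Call a connected kernel a \emph{vacuum kernel} if all its vertices come from $F$ and $\bj=\bk$. Dividing by $S(F)|_{v=0}$ removes exactly the vacuum kernels.

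We claim that the other connected kernels are determined by (T1)--(T4), (a) and (b), even if one exponent $\gamma_i$ of a vertex of $F$ is lowered by $\eta$. The coefficients of $G$ lie in every $S^\gamma$, and we give them exponents so large that every kernel involving one of them has weight less than $-d$. A non-zero kernel with all vertices in $F$ and $\bj\neq\bk$ has $|\bk|-|\bj|\geq2$ by parity. So it has weight $\eta-2\Delta<-d$. By proposition \ref{extension}(ii), each of these kernels is determined by its restriction to $M^n\setminus Y$.

Near the interior diagonal, that restriction is given by (b). On $C_I$, (T3) writes it as a sum over connected graphs, whose nodes are connected kernels of subsets of $I$ or of $I^c$ and whose edges are factors $H$. Each node carries an edge, so no node is a vacuum kernel. The claim follows by induction on $n$. In particular, for the coefficients $c_i^\epsilon$, these kernels coincide with those of $S^0$.

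Now $c_i^\epsilon$ is bounded in $S^{\gamma_i}$, and $\epsilon^{-\eta}(c_i-c_i^\epsilon)$ is bounded in $S^{\gamma_i-\eta}$. Replace the $c_i^\epsilon$ by the $c_i$ one at a time. When replacing the $i$-th, regard both as elements of $S^{\gamma_i-\eta}$; by the claim, this does not affect the kernels in question. By Theorem \ref{main}(c), each replacement changes them by $O(\epsilon^\eta)$. This proves the first formula. The second follows, because the scalar denominators cancel in $S_F(G)$ and $\star$ is bounded.
\end{proof}

\begin{ex}\textbf{Dirichlet walls :}
In example \ref{walls} we have $2\Delta-d=1$. By \eqref{dimension}, Theorem \ref{adiabatic} applies to every even polynomial interaction which is renormalizable in the bulk, such as $\phi^4$ in dimension four and $\phi^6$ in dimension three. Whatever the shape and motion of the wall, the interacting fields in the interior need no surface counterterm.
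\end{ex}

\begin{ex}\textbf{Robin walls :}
For $\phi^4$ in dimension four we have $d=3$, $\Delta=1$ and $[\phi^4\vol_g]=0$. By \eqref{counting}, the only surface monomials which can occur at any order are $1$, $v^2$ and $v\,\partial v$. These are the surface terms familiar from the Euclidean half space \cite{Sym,DD}.
\end{ex}

\begin{ex}\textbf{Interactions up to AdS infinity :}
In example \ref{ads}, take $\Delta>d/2$. By \eqref{dimension}, every power of $\phi$ has dimension $0$. So Theorem \ref{adiabatic} applies to every even polynomial interaction, in every dimension and on every asymptotically AdS spacetime of that example. Neither the condition on $\Delta$ nor the exponent $2\Delta-d$ can be improved, as the first order term $\int\theta\,\phi^2\vol_{\hat g}$ shows: its density behaves like $z^{2\Delta-d-1}$.

The boundary field $\mathcal O=v|_{\partial M}$ is a vertex of dimension $\Delta-d$. Theorem \ref{main} defines the interacting $\mathcal O$ to all orders, and it commutes with the bulk and boundary observables causally disjoint from it. For one insertion of $\mathcal O$ and any number of interaction vertices, \eqref{counting} forces $l=1$ and $\alpha_0=\alpha_1=0$. So at each order its only new ambiguity is a smooth multiple of $\mathcal O$ itself.
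\end{ex}

\begin{remark}
We have not treated vertices with derivatives, nor the removal of the cutoff in time at the level of states. We also do not claim that the surface terms can be fixed in a locally covariant way when \eqref{counting} allows them. In this respect Theorem \ref{main} is the boundary analogue of \cite{BF}, while it retains the covariance of \cite{HW1} in the interior. Finally, the ambient algebra $\mathscr W$ is defined by means of a splitting of $M$, and we have not compared different splittings.
\end{remark}

\end{document}
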